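\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Embeddings of $C([0,1]^\kappa)$ in Banach lattices]{Linear versus lattice embeddings of $C([0,1]^\kappa)$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete proved that a Banach lattice with a subspace isomorphic to $C[0,1]$ has a sublattice isomorphic to $C[0,1]$. We extend this theorem to $C([0,1]^\kappa)$, for every cardinal $\kappa$, in two settings:
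\begin{enumerate}
\item the lattice has the countable interpolation property (for instance, it is Dedekind $\sigma$-complete), and then an order bounded $\ell_1(\kappa)$-basis is already enough;
\item the lattice is arbitrary, and the embedding is regular or isometric.
\end{enumerate}
The sublattice can always be taken almost isometric. Examples show that these hypotheses cannot be dropped and that the constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A linear copy of one Banach lattice inside another rarely says much about order. The classical exceptions are $c_0$, and $\ell_\infty$ when the larger lattice is Dedekind $\sigma$-complete \cite[Theorems 4.61 and 4.56]{AB}. Building on work of H.~P.~Lotz and H.~P.~Rosenthal \cite{LR} and of N.~Ghoussoub \cite{Gh}, the authors of \cite{AMRT} added $C[0,1]$ to this list. They also showed that containing $C[0,1]$ is equivalent to containing an order bounded sequence with no weak Cauchy subsequence, and to having $L_1$ as a sublattice of the dual \cite[Corollary 2.4]{AMRT}. They asked what happens for uncountable powers of the interval.

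Our main result carries these equivalences to all cardinals. A Banach lattice has the \emph{countable interpolation property} if, whenever $(x_n)$ increases, $(y_n)$ decreases and $x_n\leq y_n$ for all $n$, some $z$ satisfies $x_n\leq z\leq y_n$ for all $n$. All Dedekind $\sigma$-complete lattices have it, in particular dual lattices and K\"othe function spaces, and so do their quotients by closed ideals.

\begin{main}\label{A}
Let $\kappa$ be an uncountable cardinal, let $\lambda=\kappa^{\aleph_0}$, and let $X$ be a Banach lattice with the countable interpolation property. The following are equivalent:
\begin{enumerate}
\item $C([0,1]^\kappa)$ is linearly embeddable into $X$;
\item $C([0,1]^\kappa)$ is lattice embeddable into $X$;
\item $C([0,1]^\kappa)^*$ is lattice embeddable into $X^*$;
\item $L_1(2^\kappa)$ is lattice embeddable into $X^*$;
\item $X$ contains an order bounded family equivalent to the canonical basis of $\ell_1(\kappa)$;
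\item $C([0,1]^\lambda)$ is almost isometrically lattice embeddable into $X$.
\end{enumerate}
If $X$ is Dedekind $\sigma$-complete, the Cantor cube $2^\lambda$ can replace $[0,1]^\lambda$ in {\rm(6)}.
\end{main}

No set-theoretic axiom and no condition on the cofinality of $\kappa$ are needed. For Dedekind $\sigma$-complete lattices and $\kappa\leq\cc$, the equivalence of (1) and (2) also follows from the classical theorem on $\ell_\infty$. That argument gives nothing above the continuum.

In an arbitrary Banach lattice, the hypothesis can be placed on the embedding instead.

\begin{main}\label{B}
For every infinite cardinal $\kappa$ and every Banach lattice $X$, the following are equivalent:
\begin{enumerate}
\item $C([0,1]^\kappa)$ is lattice embeddable into $X$;
\item it is almost isometrically lattice embeddable into $X$;
\item there is a linear embedding $C([0,1]^\kappa)\to X$ which is a regular operator;
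\item there is a linear embedding $C([0,1]^\kappa)\to X$ which is isometric for some equivalent lattice norm on $X$.
\end{enumerate}
If $\kappa$ is countable or $X$ is an AM-space, these conditions hold as soon as $C([0,1]^\kappa)$ is linearly embeddable into $X$.
\end{main}

The natural statement beyond these two theorems, with no hypothesis on either the lattice or the embedding, is false. So is the exact isometric version.

\begin{main}\label{C}
\begin{enumerate}
\item For every $\eps>0$, some Banach lattice has a subspace $(1+\eps)$-isomorphic to $C([0,1]^\cc)$ and no sublattice lattice isomorphic to it.
\item Some Banach lattice has a subspace isometric to $C[0,1]$ and no sublattice lattice isometric to it.
\end{enumerate}
\end{main}

For $X=C(K)$, several cases of Theorem \ref{B} are known. W.~Holszty\'nski \cite{Ho} dealt with isometric embeddings. G.~Plebanek dealt with positive embeddings \cite[Corollary 4.6]{Pl1} and surjective isomorphisms \cite[Section 6]{Pl2}. Our proof of Theorem \ref{B} uses his idea of isolating an atom at each point \cite[Theorem 3.3]{Pl2}. Among the closest relatives of Theorem \ref{A} are the Balcar--Fran\v ek theorem on independent families in complete Boolean algebras \cite{BF} and R.~Haydon's work on $\ell_1(\kappa)$ and measures of large type \cite{Hay}. The difficulty in a general lattice is that independent sets must be more than nonempty: their intersections need a uniform lower bound in norm.

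We obtain this bound from a law of large numbers along an ultrafilter and from A.~Hajnal's free set theorem \cite{Haj}. The resulting families are glued by the classical Fichtenholz--Kantorovich--Hausdorff device. Almost isometric copies come from R.~C.~James's distortion argument \cite{Ja}; compare \cite[Theorem 2]{LR} for positive embeddings. The main theorem of \cite{AMRT} is used only for the countable case in the last sentence of Theorem \ref{B}.

Section \ref{S2} contains the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section \ref{S3}.

\bigskip
\textbf{Notation.} Scalars are real, and general facts about Banach lattices are taken from \cite{AB,MN}. A lattice embedding is a linear embedding that preserves the lattice operations. \emph{Almost isometrically} means with distortion at most $1+\eps$, for every $\eps>0$. An operator is \emph{regular} if it is a difference of positive operators.

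For $e\in X_+$, Kakutani's theorem identifies the principal ideal $X_e$ with a space $C(K)$, with $e$ corresponding to $1$. The symbol $\|y\|$ always denotes the norm of $X$ when $y\in X_e$. For $\varphi\in X^*_+$, we write $L_1(\varphi)$ for the AL-space obtained from $X$ and the seminorm $\varphi(|\cdot|)$.

The cube $2^\kappa=\{0,1\}^\kappa$ carries its Haar measure $\mu$ and its coordinates $\pi_\alpha$, and $r_\alpha=2\pi_\alpha-1$. There are positive linear isometries from $C([0,1]^\kappa)$ into $C(2^\kappa)$ and back. The first is composition with a surjection, and the second is the multi-affine extension.

\section{Lattices with the countable interpolation property}\label{S2}

We begin with a criterion that serves both Theorem \ref{A} and Theorem \ref{B}.

\begin{lem}\label{crit}
Let $\lambda$ be infinite, $e\in X_+$, $X_e=C(K)$, and $x_\alpha\in[0,e]$ for $\alpha<\lambda$. For finite $F\subseteq\lambda$ and $t\in\{0,1\}^F$ put
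\[
Z(F,t)=\{k\in K:\ |x_\alpha(k)-t_\alpha|\leq \tfrac13\ \text{ for all }\alpha\in F\}.
\]
Suppose there is $\delta>0$ such that $\|y\|\geq\delta$ whenever $y\in C(K)_+$ is at least $1$ on some $Z(F,t)$. Then $C([0,1]^\lambda)$ is lattice embeddable into $X$. If $X$ is Dedekind $\sigma$-complete, so is $C(2^\lambda)$.
\end{lem}

\begin{proof}
Choose continuous $\xi_\alpha\colon K\to[0,1]$ equal to $0$ on $\{x_\alpha\leq\frac13\}$ and to $1$ on $\{x_\alpha\geq\frac23\}$. Then $Sf=f\circ(\xi_\alpha)_\alpha$ is a lattice homomorphism from $C([0,1]^\lambda)$ into $X$, of norm at most $\|e\|$. If $f$ depends on a finite set $F$ and $t\in2^\lambda$, then $Sf=f(t)$ on $Z(F,t|_F)$. By density,
\[
\|Sf\|\geq\delta\max_{t\in 2^\lambda}|f(t)|\qquad(f\in C([0,1]^\lambda)).
\]
Identify $\lambda$ with $\lambda\times\mathbb N$ and let $\rho(t)_\alpha=\sum_{n\geq1}2^{-n}t_{\alpha,n}$. This is a continuous self-map of $[0,1]^\lambda$ that sends $2^\lambda$ onto $[0,1]^\lambda$. Hence $f\mapsto S(f\circ\rho)$ is a lattice embedding.

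If $X$ is Dedekind $\sigma$-complete, the closure of $\{x_\alpha>\frac12\}$ is clopen. Taking its indicator as $\xi_\alpha$, we can define $S$ on $C(2^\lambda)$.
\end{proof}

\begin{lem}\label{james}
Let $L$ be $[0,1]$ or $\{0,1\}$, and let $\lambda$ be infinite. If $C(L^\lambda)$ is lattice embeddable into $X$, then it is almost isometrically lattice embeddable into $X$.
\end{lem}

\begin{proof}
Let $U$ be a lattice embedding. Let $m>0$ be the infimum of $\|U\psi\|$ over all continuous $\psi\colon L^\lambda\to[0,1]$ that equal $1$ on a nonempty open set. Pick such a $\psi$ with $\|U\psi\|<(1+\eps)m$. It equals $1$ on a basic open set determined by a finite set $F$.

For $f\in C(L^{\lambda\setminus F})$ put $Vf=U(\psi f)$. This is a lattice homomorphism, and $\|Vf\|\leq(1+\eps)m\|f\|$. If $0<a<\|f\|$, the function $\psi\min(1,|f|/a)$ equals $1$ on a nonempty open set and is dominated by $\psi|f|/a$. So $\|Vf\|\geq am$, and therefore $\|Vf\|\geq m\|f\|$.
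\end{proof}

Next we reduce three of the conditions in Theorem \ref{A} to a single one.

\begin{lem}\label{red}
Let $\kappa$ be uncountable and let $X$ be any Banach lattice. Each of the conditions {\rm(1)}, {\rm(4)} and {\rm(5)} of Theorem \ref{A} implies:
\begin{itemize}
\item[$(*)$] there are a positive operator $Q\colon X\to L_\infty(2^\kappa)$, a vector $e\in X_+$, a number $c>0$ and vectors $x_\alpha\in[-e,e]$ such that $\int r_\alpha\,Qx_\alpha\,d\mu\geq c$ for $\kappa$ many $\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
Every operator $Q$ into $L_\infty$ is regular. Replacing $(Q,x_\alpha)$ by $(Q^+,x_\alpha)$ or by $(Q^-,-x_\alpha)$, and $c$ by $c/2$, we see that positivity need not be checked.

Assume (5). Since $L_\infty$ is injective, the map sending the given family to $(r_\alpha)$ extends to an operator $Q$ on $X$.

Assume (1), and let $T\colon C(2^\kappa)\to X$ be a linear embedding. By injectivity there is $Q$ with $QTf=f$. Put $\varphi(x)=\int|Q|x\,d\mu$. Operators from a $C(K)$-space into an AL-space are weakly compact, and weakly compact subsets of an AL-space are almost order bounded. As $X$ has dense image in $L_1(\varphi)$, there is $e\in X_+$ with $\varphi((|Tr_\alpha|-e)^+)\leq\frac12$ for all $\alpha$. Then $x_\alpha=(Tr_\alpha\wedge e)\vee(-e)$ works with $c=\frac12$.

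Assume (4). Let $V\colon L_1(2^\kappa)\to X^*$ be a lattice embedding, let $Q=V^*|_X$, and choose $e\in X_+$ with $\int Qe\,d\mu=1$. The functionals $V\pi_\alpha$ and $V(1-\pi_\alpha)$ are disjoint. By the Riesz--Kantorovich formula there is $x_\alpha\in[0,e]$ with
\[
\int\pi_\alpha\,Q(e-x_\alpha)\,d\mu+\int(1-\pi_\alpha)\,Qx_\alpha\,d\mu<\tfrac14 .
\]
For all but countably many $\alpha$ we have $\int\pi_\alpha Qe\,d\mu=\frac12$, and then $\int r_\alpha Qx_\alpha\,d\mu\geq\frac14$.
\end{proof}

The following theorem is the core of the paper. It uses Hajnal's theorem \cite{Haj} in this form: if $\kappa$ is uncountable and $H(\beta)\subseteq\kappa$ is finite for each $\beta<\kappa$, then there is $\Gamma\subseteq\kappa$ of cardinality $\kappa$ such that $\gamma\notin H(\beta)$ for all distinct $\beta,\gamma\in\Gamma$.

\begin{thm}\label{core}
Let $\kappa$ be uncountable and $\lambda=\kappa^{\aleph_0}$. If $X$ has the countable interpolation property and satisfies $(*)$, then the hypothesis of Lemma \ref{crit} holds for $\lambda$.
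\end{thm}

\begin{proof}
Rescale $Q$ so that $Qe\leq1$, and write $X_e=C(K)$. The plan is as follows. By fixing finitely many coordinates of $2^\kappa$, we can make a suitable function on $K$ close to $0$ or close to $1$, as we wish, on one fixed set of positive measure. For each $n$ we find $\kappa$ such functions, any $n$ of which can be controlled simultaneously. We place these families on disjoint parts of $K$ and glue them. There are five steps.

\bigskip
\textbf{Step 1. A measure on $2^\kappa\times K$.}

Functions $\sum_i1_{U_i}\otimes y_i$, with $(U_i)$ a clopen partition of $2^\kappa$ and $y_i\in C(K)$, are dense in $C(2^\kappa\times K)$. The assignment $\sum_i\int_{U_i}Qy_i\,d\mu$ is positive on them, so it defines a Radon measure $\Phi$ on $2^\kappa\times K$. The first marginal of $\Phi$ is at most $\mu$. Functions on either factor will be regarded as functions on the product.

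For $u\in L_1(\Phi)$ let $\bar u\in L_1(\mu)$ be the density of the first marginal of $u\Phi$. Fix a countable set $s(u)\subseteq\kappa$ such that $\bar u$ depends only on the coordinates in $s(u)$.

A \emph{pattern} is a function $p$ from a finite subset of $\kappa$ to $\{0,1\}$, and $|p|$ is the size of its domain. Let $w_p$ be $2^{|p|}$ times the indicator of $\{t\in2^\kappa:t\supseteq p\}$, and put
\[
\av{u}_p=\int u\,w_p\,d\Phi=\int\bar u\,w_p\,d\mu .
\]
Then $\av1_p\leq1$, and $\av y_p\leq\|Q\|\|y\|$ for $y\in C(K)$. For patterns $p,p'$ with disjoint domains,
\begin{align}
\av u_{p\cup p'}&=\av u_p&&\text{if the domain of $p'$ misses $s(u)$},\label{F1}\\
\av u_{p\cup p'}&\leq2^{|p'|}\av u_p&&\text{if $u\geq0$}.\label{F2}
\end{align}

Take an ultrafilter $\mathcal U$ on $\kappa$ whose members all have cardinality $\kappa$ and which contains the set of indices given by $(*)$. For $\sigma\in\{0,1\}$ let $w_{\alpha,\sigma}$ be the function $w_p$ of the pattern $\alpha\mapsto\sigma$, and let
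\[
g_\sigma=\lim_{\alpha\to\mathcal U}w_{\alpha,\sigma}\,x_\alpha\qquad\text{weakly in }L_2(\Phi).
\]
By \eqref{F1}, $w_{\alpha,\sigma}u\to u$ weakly along $\mathcal U$ for every bounded $u$. Hence $|g_\sigma|\leq1$ and
\begin{equation}\label{null}
w_{\alpha,\sigma}(x_\alpha-g_\sigma)\longrightarrow0\quad\text{weakly along }\mathcal U.
\end{equation}
Since $w_{\alpha,1}-w_{\alpha,0}=2r_\alpha$, we have $\int(g_1-g_0)\,d\Phi\geq2c$. Fix $\theta>0$ such that the set $G=\{|g_1-g_0|\geq\theta\}$ has measure $\delta:=\Phi(G)>0$.

\bigskip
\textbf{Step 2. Construction of tests.}

An \emph{$\eps$-test} is a triple $(p^0,p^1,h)$, where $p^0,p^1$ are patterns with a common domain, $h\colon K\to[0,1]$ is continuous, and
\[
\av{1_G\,|h-i|}_{p^i}\leq\eps\qquad(i=0,1).
\]

\noindent\textbf{Claim.} \emph{For every $\eps>0$ there is $m\in\mathbb N$ such that, for every $S\subseteq\kappa$ with $|S|<\kappa$, some $\eps$-test has a domain of size $m$ disjoint from $S$.}

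Fix an integer $N\geq12/(\theta\eps)^2$ and put $m=2N$. Let $\sigma^0_j=0$ for all $j\leq2N$. Let $\sigma^1_j=1$ for $j\leq N$ and $\sigma^1_j=0$ for $j>N$. We choose distinct $\alpha_1,\dots,\alpha_{2N}\notin S$ one at a time. Write $p^i_k$ for the pattern $\alpha_j\mapsto\sigma^i_j$ $(j\leq k)$, and $v^i_j=x_{\alpha_j}-g_{\sigma^i_j}$. The requirements on $\alpha_k$, for $i=0,1$, are
\[
\alpha_k\notin s(v^i_jv^i_l)\quad(j<l<k),\qquad
|\av{v^i_jv^i_k}_{p^i_k}|\leq1/N\quad(j<k).
\]
The second requirement tests the function in \eqref{null} against the fixed function $v^i_jw_{p^i_{k-1}}$. So the admissible values of $\alpha_k$ form a member of $\mathcal U$, and the choice is possible.

Put $p^i=p^i_{2N}$. By \eqref{F1}, $|\av{v^i_jv^i_k}_{p^i}|\leq1/N$ for all $j\neq k$. Also $|v_j^i|\leq2$. Define
\[
y=\frac1N\Big(\sum_{j\leq N}x_{\alpha_j}-\sum_{j>N}x_{\alpha_j}\Big),\qquad h=\min(1,|y|/\theta).
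\]
For $i=0,1$ we have $y-i(g_1-g_0)=\frac1N\big(\sum_{j\leq N}v^i_j-\sum_{j>N}v^i_j\big)$. Expanding the square gives
\[
\av{(y-i(g_1-g_0))^2}_{p^i}\leq\frac{8N+4N}{N^2}=\frac{12}{N}.
\]
On $G$ we have $|h-i|\leq|y-i(g_1-g_0)|/\theta$. The Claim now follows from the Cauchy--Schwarz inequality.

\bigskip
\textbf{Step 3. Splitting $K$ into countably many pieces.}

Choose recursively tests $(p^0_n,p^1_n,h_n)$, $n\geq1$, with domains $B_n$. Write $m_n=|B_1|+\dots+|B_n|$ and $m_0=0$. We ask that the $n$-th one be a $(2^{-n-m_{n-1}}\delta/12)$-test, and that $B_n$ miss $s(1_G)$ and all the sets $B_k$ and $s(1_G|h_k-i|)$ with $k<n$, $i=0,1$. Let $S$ be the countable union of all these sets. Put
\[
q_n=p^0_1\cup\dots\cup p^0_{n-1}\cup p^1_n,\qquad
d_n=\sum_{k<n}h_k+(1-h_n).
\]
Let $q'$ be any pattern whose domain misses $S$. To estimate the term of $d_n$ with index $k$, use \eqref{F2} to remove $B_1,\dots,B_{k-1}$, and then \eqref{F1} to remove the later blocks and $q'$. This yields
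\begin{equation}\label{root}
\av{1_G}_{q_n\cup q'}=\delta,\qquad
\av{1_G\,d_n}_{q_n\cup q'}\leq\sum_{k\leq n}2^{-k}\frac{\delta}{12}\leq\frac\delta{12}.
\end{equation}

Let $A_n=\{d_n\leq\frac13\}\subseteq K$. It lies in the open set
\[
O_n=\{h_n>\tfrac12\}\cap\bigcap_{k<n}\{h_k<\tfrac12\},
\]
and the sets $O_n$ are pairwise disjoint. Choose continuous $a_n\colon K\to[0,1]$ equal to $1$ on $A_n$ and to $0$ off $O_n$.

\bigskip
\textbf{Step 4. A family of size $\kappa$ on each piece.}

Fix $n$, let $\eps=2^{-m_n}\delta/(24n)$, and take $m$ from the Claim. By transfinite recursion we obtain $\eps$-tests $(p^0_{n,\beta},p^1_{n,\beta},h_{n,\beta})$, $\beta<\kappa$, whose domains $D_\beta$ have size $m$, are pairwise disjoint, and miss $S$. Put $u_{\beta,i}=1_G|h_{n,\beta}-i|$.

There is a finite set $R_\beta\subseteq\kappa$ such that $\bar u_{\beta,0}$ and $\bar u_{\beta,1}$ are within $2^{-nm-1}\eps$, in $L_1(\mu)$, of functions depending only on $R_\beta$. Apply Hajnal's theorem to $H(\beta)=\{\gamma:D_\gamma\cap R_\beta\neq\emptyset\}$ and relabel. We may then assume that $D_\gamma\cap R_\beta=\emptyset$ whenever $\gamma\neq\beta$.

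Let $F\subseteq\kappa$ with $|F|\leq n$, let $t\in\{0,1\}^F$, and put
\[
q'=\bigcup_{\beta\in F}p^{t_\beta}_{n,\beta},\qquad q=q_n\cup q'.
\]
Fix $\beta\in F$. The approximant of $\bar u_{\beta,t_\beta}$ has the same integral against $w_{q'}$ as against the function $w_p$ with $p=p^{t_\beta}_{n,\beta}$. Both weights are bounded by $2^{nm}$. Hence $\av{u_{\beta,t_\beta}}_{q'}\leq2\eps$, and \eqref{F2} gives $\av{u_{\beta,t_\beta}}_{q}\leq\delta/(12n)$. Together with \eqref{root},
\[
\Big\langle1_G\Big(d_n+\sum_{\beta\in F}|h_{n,\beta}-t_\beta|\Big)\Big\rangle_q\leq\frac\delta6 .
\]
Let
\[
Z_n(F,t)=\{k\in A_n:\ |h_{n,\beta}(k)-t_\beta|\leq\tfrac13\text{ for all }\beta\in F\}.
\]
Markov's inequality gives $\av{1_{Z_n(F,t)}}_q\geq\delta-\delta/2$. Therefore
\begin{equation}\label{cap}
\|y\|\geq\frac{\delta}{2\|Q\|}\quad\text{whenever $y\in C(K)_+$ and $y\geq1$ on $Z_n(F,t)$}.
\end{equation}
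The bound does not depend on $n$.

\bigskip
\textbf{Step 5. Gluing.}

Coding finite sequences from $\kappa$ by elements of $\kappa$, we obtain a set $\Lambda$ of $\lambda$ functions $\mathbb N\to\kappa$ any two of which agree at only finitely many places. Since $\sum_{k\leq n}a_k\leq e$, the countable interpolation property gives, for each $b\in\Lambda$, a vector $z_b$ with
\[
\sum_{k\leq n}a_kh_{k,b(k)}\ \leq\ z_b\ \leq\ e-\sum_{k\leq n}a_k(1-h_{k,b(k)})\qquad(n\in\mathbb N).
\]
Then $z_b\in[0,e]$, and $z_b=h_{n,b(n)}$ on $A_n$.

Given a finite set $F\subseteq\Lambda$, take $n\geq|F|$ such that $b\mapsto b(n)$ is injective on $F$. Each set $Z(F,t)$ defined by the family $(z_b)$ then contains one of the sets $Z_n(F',t')$ with $|F'|\leq n$. By \eqref{cap}, this family satisfies the hypothesis of Lemma \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{red}, Theorem \ref{core} and Lemmas \ref{crit} and \ref{james}, each of (1), (4) and (5) implies (6), and also its version for $2^\lambda$ when $X$ is Dedekind $\sigma$-complete. The implications (6)$\Rightarrow$(2)$\Rightarrow$(1) are clear. The coordinate functions of $[-1,1]^\kappa$ give (2)$\Rightarrow$(5). We have (3)$\Rightarrow$(4) because $L_1(2^\kappa)\cong L_1([0,1]^\kappa)$ is a sublattice of $C([0,1]^\kappa)^*$.

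It remains to prove (2)$\Rightarrow$(3). Let $E=C([0,1]^\kappa)$, let $U\colon E\to X$ be a lattice embedding, and put $e=U1$. The map $Uf\mapsto f\in E^{**}$ is dominated by the sublinear map $x\mapsto\|U^{-1}\|\|x^+\|1$. By the Hahn--Banach--Kantorovich theorem it extends to a positive operator $Q\colon X\to E^{**}$.

Let $P$ be the band projection of $X^*$ onto the disjoint complement of the band $\{\psi:|\psi|(e)=0\}$. Then $V=PQ^*|_{E^*}$ is positive and $U^*V$ is the identity. If $\nu\wedge\nu'=0$, then $\psi=V\nu\wedge V\nu'$ satisfies $U^*\psi\leq\nu\wedge\nu'=0$. So $\psi(e)=0$, and $\psi=P\psi=0$. Thus $V$ is a lattice embedding.
\end{proof}

For Dedekind $\sigma$-complete lattices, the connectedness that \cite[Proposition 3.1]{AMRT} requires of the compact space is no longer needed.

\begin{cor}\label{dyadic}
Let $\kappa$ be uncountable, and let $K$ be a continuous image of $2^\kappa$ that maps continuously onto $[0,1]^\kappa$. If $C(K)$ is linearly embeddable into a Dedekind $\sigma$-complete Banach lattice $X$, then it is almost isometrically lattice embeddable into $X$.
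\end{cor}

\begin{proof}
The lattice $C(K)$ contains $C([0,1]^\kappa)$ and is a sublattice of $C(2^\kappa)$, both isometrically. Apply Theorem \ref{A}.
\end{proof}

This covers every dyadic compactum whose weight $\kappa$ has uncountable cofinality, since such a space contains a copy of $2^\kappa$ \cite{Ge,Hag}.

\section{Arbitrary Banach lattices}\label{S3}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma \ref{james} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. For (1)$\Rightarrow$(4), let $U$ be a lattice embedding and define
\[
\|x\|'=\inf\{\|f\|+\|U^{-1}\|\|z\|:\ f\geq0,\ z\geq0,\ |x|\leq Uf+z\}.
\]
This is an equivalent lattice norm. It makes $U$ isometric, because $|Uh|\leq Uf+z$ implies $U(|h|-f)^+\leq z$. For countable $\kappa$, the last assertion follows from \cite[Theorems A and B]{AMRT}.

In each remaining case there is a linear embedding $T\colon C(2^\kappa)\to X$ such that $T$ is regular, or $X$ is an AM-space, or (after renorming) $T$ is isometric. We deduce (1) in three steps. Put $M=\|T^{-1}\|$. For $t\in2^\kappa$ choose $\psi_t\in X^*$ with $\|\psi_t\|\leq M$ and $\psi_t(Tf)=f(t)$ for all $f$. Let $\varphi_t=|\psi_t|$.

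\bigskip
\textbf{Step 1. Domination by a measure.}

We show that for each $t$ there is a finite Radon measure $m_t$ on $2^\kappa$ such that
\begin{equation}\label{dom}
\varphi_t\Big(\bigvee_{i\leq n}|Tf_i|\Big)\leq\int\bigvee_{i\leq n}|f_i|\,dm_t\qquad\text{whenever }f_1(t)=\dots=f_n(t)=0.
\end{equation}
If $T$ is regular, there is a positive $R$ with $|Tf|\leq R|f|$, and $m_t=R^*\varphi_t$ works.

If $X$ is an AM-space, regard it as a sublattice of some $C(L)$ and extend $\varphi_t$ to a positive measure on $L$. For continuous $g\geq0$ the function $l\mapsto|T^*\delta_l|(g)$ is bounded and lower semicontinuous. Take $m_t(g)=\int|T^*\delta_l|(g)\,d\varphi_t(l)$.

Suppose $T$ is isometric, so that $M=1$. Let $j\colon X\to L_1(\varphi_t)$ be the canonical map, and represent its target as a function space. Then $\psi_t(x)=\int\sigma\,jx$ for some $\sigma$ with $|\sigma|\leq1$. Put $Sf=\sigma\,jTf$. If $\|f\|=f(t)=1$, then
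\[
1=\int Sf\leq\int|jTf|\leq1,
\]
so $Sf=|jTf|\geq0$. Such functions $f$ span $C(2^\kappa)$, and hence $|Sf|=|jTf|$ for every $f$.

Let $J=\{g:g(t)=0\}$. Taking $f=1-g$ shows that $Sg\leq S1$ whenever $g\in J$ and $0\leq g\leq1$. By the Riesz--Kantorovich formula, $S|_J$ has a modulus $R$. The positive functional $g\mapsto\int Rg$ on $J=C_0(2^\kappa\setminus\{t\})$ is the required measure.

\bigskip
\textbf{Step 2. A diagonal argument.}

Choose a clopen set $U_t\ni t$ with $m_t(U_t\setminus\{t\})\leq\frac16$. There are $\kappa$ clopen sets $U$, so we can partition $\kappa$ into sets $I_U$ of cardinality $\kappa$. We claim that, for some $U$, every element of $\{0,1\}^{I_U}$ extends to a point $t$ with $U_t=U$. Otherwise, pick an element with no such extension for each $U$, and let $t$ be their union. Taking $U=U_t$ gives a contradiction. Fix such a set $U$ and write $I=I_U$.

\bigskip
\textbf{Step 3. Applying the criterion.}

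Put $e=|T1_U|$ and $x_\alpha=|T(1_U\pi_\alpha)|\wedge e$ for $\alpha\in I$. Given a finite set $F\subseteq I$ and an element of $\{0,1\}^F$, extend the latter to $t$ with $U_t=U$. The functions $f_\alpha=1_U|\pi_\alpha-t_\alpha|$ vanish at $t$. Considering $t_\alpha=0$ and $t_\alpha=1$ separately, we find that $|x_\alpha-t_\alpha e|\leq|Tf_\alpha|$. By \eqref{dom}, the vector $d=\bigvee_{\alpha\in F}|x_\alpha-t_\alpha e|$ satisfies $\varphi_t(d)\leq\frac16$. Moreover $\varphi_t(e)\geq\psi_t(T1_U)=1$.

If $y\in X_e$ is positive and at least $1$ on $Z(F,t|_F)$, then $y\geq e-3d$. So $\varphi_t(y)\geq\frac12$ and $\|y\|\geq1/(2M)$. Lemma \ref{crit} gives (1).
\end{proof}

For $X=C(K)$, the last assertion of Theorem \ref{B} gives a positive answer to \cite[Problem 3.4]{AMRT}. We turn to the examples.

\begin{proof}[Proof of Theorem \ref{C}(1)]
We perturb each functional by Gaussian noise. Let $E=C(2^\cc)$, which contains $C([0,1]^\cc)$ isometrically. For finite $A\subseteq\cc$ put $r_A=\prod_{\alpha\in A}r_\alpha$ and $\hat f(A)=\int fr_A\,d\mu$. Let $\Omega$ be the product of standard Gaussian lines indexed by these sets $A$, with coordinates $\omega_A$.

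Consider the maps $x\colon E^*\to L_1(\Omega)$ that are weak*-to-norm continuous on bounded sets and satisfy
\[
a_n(x):=n^{-2}\max_{\|\nu\|\leq n}\|x(\nu)\|_1\longrightarrow0 .
\]
They form a Banach lattice under the pointwise order and the norm $\max_{n\geq1}a_n(x)$. Define
\[
Tf(\nu)=\nu(f)+\eps\sum_A\hat f(A)\,\omega_A\qquad(f\in E).
\]
Then $\|f\|\leq\|Tf\|\leq(1+\eps)\|f\|$. Let $X$ be the closed sublattice generated by $T(E)$. Every $x\in X$ has the following two properties.
\begin{enumerate}
\item[(a)] There is a countable $J\subseteq\cc$ such that $x(\nu)$ depends only on the marginal of $\nu$ on $2^J$.
\item[(b)] If $p$ is a finite linear combination of the $r_A$, then $x(\nu+p\mu)=x(\nu)\circ\tau_p$, where $\tau_p$ translates each $\omega_A$ by $\hat p(A)/\eps$.
\end{enumerate}
Indeed, both hold on $T(E)$ and are preserved by linear and lattice operations and by limits. For (b) we use that $\tau_p$ preserves null sets.

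Suppose that $U\colon C([0,1]^\cc)\to X$ is a lattice embedding, with $\|Uf\|\geq\delta\|f\|$. Let $e=U1$, and let $x_\alpha$ be the image of the $\alpha$-th coordinate. Fix $t\in[0,1]^\cc$, and let $\mathcal D$ be the downward directed set of all $f$ with $0\leq f\leq1$ and $f(t)=1$. For $f\in\mathcal D$, the sets
\[
\{(n,\nu):\ \|\nu\|\leq n,\ n^{-2}\|Uf(\nu)\|_1\geq\delta\}
\]
are nonempty, compact and downward directed. So they have a common point $(n,\nu_t)$. The infimum $v$ of the net $(Uf(\nu_t))_{f\in\mathcal D}$ in $L_1(\Omega)$ is then nonzero. Also $v\leq(e-k|x_\alpha-t_\alpha e|)^+(\nu_t)$ for all $\alpha$ and $k$. Hence the event $F_t=\{v>0\}$ is not null, and
\begin{equation}\label{wit}
e(\nu_t)>0\quad\text{and}\quad x_\alpha(\nu_t)=t_\alpha e(\nu_t)\quad\text{a.e. on }F_t,\text{ for each }\alpha.
\end{equation}

Choose a countable set $J$ that satisfies (a) for $e$ and such that $F_t$ depends only on the $\omega_A$ with $A\subseteq J$. Let $\nu_t'$ be the product of the marginal of $\nu_t$ on $2^J$ with the Haar measure of $2^{\cc\setminus J}$. For finite $R\subseteq\cc$, let $p_R$ be the density of the marginal of $\nu'_t-\nu_t$ on $2^R$. The net $(p_R\mu)$ is bounded and converges weak* to $\nu_t'-\nu_t$. Since $\hat p_R(A)=0$ for $A\subseteq J$, the translation $\tau_{p_R}$ preserves $F_t$. By (b), the equalities in \eqref{wit} hold at $\nu_t+p_R\mu$, and by continuity they hold at $\nu'_t$. As $e(\nu'_t)=e(\nu_t)$, all of \eqref{wit} holds at $\nu_t'$.

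Consequently, if $s\neq t$ and $\nu'_s=\nu'_t$, then $F_s\cap F_t$ is null. So the map $t\mapsto\nu_t'$ has countable fibres. But $\nu'_t$ is determined by a countable set $J$ and a measure on $2^J$, so it takes at most $\cc$ values. This is impossible, since $[0,1]^\cc$ has more than $\cc$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $L=[0,1]^2\times\{-1,1\}$, and let $m$ be a probability measure on $L$ with full support. For $x\in C(L)$ and $t\in[0,1]$ put
\begin{gather*}
\varphi_t(x)=\frac78\,x(t,t,1)+\frac1{16}\sum_{\sigma=\pm1}\int_0^1\big(x(t,s,\sigma)+x(s,t,\sigma)\big)\,ds,\\
N(x)=\frac12\|x\|_\infty+\frac12\int|x|\,dm .
\end{gather*}
Let $X$ be $C(L)$ with the equivalent lattice norm $\max\{N(x),\max_t\varphi_t(|x|)\}$. For $Tf(t,s,\sigma)=\frac12(f(t)+\sigma f(s))$ we have $N(Tf)\leq\|f\|$ and
\[
\varphi_t(|Tf|)=\frac78|f(t)|+\frac18\int_0^1\max(|f(t)|,|f(s)|)\,ds .
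\]
Thus $T\colon C[0,1]\to X$ is a linear isometry.

Suppose that $U\colon C[0,1]\to X$ is a lattice isometry. Put $e=U1$ and $x=U(\mathrm{id})$, and note that $\|e\|_\infty\leq2$. For $u\in[0,1]$, the vector $y_u=e-|x-ue|$ is positive, has norm one, and differs from $e$. Since $N$ is strictly monotone, $N(y_u)<N(e)\leq1$. So there is $t_u$ with $\varphi_{t_u}(y_u)=1\geq\varphi_{t_u}(e)$. It follows that $x=ue$ on the support of $\varphi_{t_u}$, and that $\frac78e(t_u,t_u,1)\geq\frac12$.

By uniform continuity of $e$, there are $u\neq u'$ with $t_u$ and $t_{u'}$ so close that $e(t_u,t_{u'},1)>0$. This point lies in the supports of both $\varphi_{t_u}$ and $\varphi_{t_{u'}}$. Hence $u=u'$, a contradiction.
\end{proof}

Corollary \ref{dyadic} does not extend to all compact spaces. For example, $c$ embeds linearly into the Dedekind complete lattice $c_0$, but not as a sublattice. We leave the general classification open.

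\begin{prob}
Which nonseparable Banach lattices are lattice embeddable into every Dedekind $\sigma$-complete Banach lattice into which they are linearly embeddable?
\end{prob}

\end{document}
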